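\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unit}{\mathbf{e}}

\title{The Sustainability Problem in Convex Economies with Many Capital Goods and Exhaustible Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask when an economy with many capital goods and exhaustible resources can keep consumption above a positive level forever. For every closed convex technology with bounded outputs, free disposal and free storage, we show that this is possible if and only if the resource requirement is integrable along the solution of one explicit differential equation. The same integral determines the maximin value up to a factor that depends only on the number of stocks. Joint production and conversion among capital goods are allowed, and no smoothness is needed. We then extend the test to depreciating capital and evaluate it for production networks. In particular, a Cobb--Douglas network is sustainable exactly when the total Domar weight of its non-depreciating capital goods exceeds its total resource share. With one capital good, this is Solow's condition.
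\end{abstract}

\section{Introduction}
Whether accumulated capital can make up for the depletion of natural resources is the basic question raised by Dasgupta and Heal \cite{DH}, Solow \cite{SO} and Stiglitz \cite{ST}. Their model, now called the DHSS model, has one produced good, which is either consumed or invested. For a Cobb--Douglas technology, Solow showed that a positive level of consumption can be kept forever if and only if the share of capital exceeds that of the resource. Cass and Mitra \cite{CM} went beyond special functional forms and characterized sustainability, in discrete time, by a capital--resource substitution condition. Mitra et al. \cite{MABW} gave a complete technological characterization for the continuous-time DHSS model. They integrate, with respect to capital, the least amount of the resource needed per unit of accumulation.

The neighbouring theory of Hartwick's rule \cite{HA} has long been developed for a general convex technology with many stocks; see Dixit et al. \cite{DHH} and Mitra \cite{MI}. That theory describes a path of constant consumption once such a path is given. It does not tell us whether one exists. To our knowledge, no necessary and sufficient condition for existence is available at this level of generality. The obstacle is that there is no longer a single capital stock over which to integrate. Different goods have different resource costs, each good changes the cost of making the others, and an economy may be sustainable only if its stocks grow at different rates (see Section 5).

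In this paper, we solve the sustainability problem for convex technologies with free storage. The test is as follows. At each level of the stocks, compute the smallest resource flow that yields a given consumption level. Give the same flow to the production of each good, and let the stocks grow accordingly. This defines an autonomous differential equation. The economy is sustainable if and only if, for some positive consumption level, the resource flow is integrable along the solution (Theorem \ref{T1}). No optimization over time is involved, and in the DHSS model the integral is the area under an isoquant.

The difficult part is necessity. A feasible path may store one good, convert it into another, and recover it later as a by-product. We must show that such schemes cannot turn a divergent integral into a convergent one. To do so, we evaluate the path at prices that support the technology along the test path, and apply an inequality on nonnegative portfolios that may be of independent interest (Lemma \ref{L3}).

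Next, we allow some goods to depreciate. Under two standard conditions, these goods can be replaced by their steady-state levels. If all depreciation rates are multiplied by a common factor, the resulting test is exact for every value of the factor but at most one, and this exception can occur (Theorem \ref{T2}). Finally, when the technology obeys power laws, the test reduces to piecewise linear inequalities (Theorem \ref{T3}). This covers all nested CES networks without depreciation, and gives a closed formula for Cobb--Douglas networks with depreciation (Proposition \ref{P4}).

Section 2 introduces the model and the test path. The three theorems are proved in Section 3 and applied in Section 4. Section 5 compares them with earlier work, and Section 6 concludes. The appendix contains the proofs of Lemmas \ref{L1} and \ref{L3}.

\section{Model and Definitions}
\subsection{Model}
There are $n\ge 1$ stocks, which include both capital goods and resources. The {\bf technology} is a set $\T\subset \R_+\times\R^n\times\R^n_+$. The statement $(c,z,k)\in\T$ means that, with the stocks $k$, the economy can consume at the rate $c$ and change its stocks at the rate $z$.\footnote{Inequalities between vectors are coordinatewise, and $x\ll y$ means that $x_j<y_j$ for all $j$. We write $\one=(1,\dots,1)$, $\unit_j$ for the $j$-th unit vector, $|x|=(|x_j|)_j$, and $\|x\|=\sum_j|x_j|$.} A constant supply of labour is implicit in $\T$. Stock $j$ is exhaustible if $z_j\le 0$ throughout $\T$, but we never need to say which stocks are of this kind.

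\vspace{12pt}
\noindent
\textbf{Assumption 1}. $\T$ is closed and convex, and contains the origin.

\vspace{12pt}
\noindent
\textbf{Assumption 2}. If $(c,z,k)\in\T$, $0\le c'\le c$, $z'\le z$ and $k'\ge k$, then $(c',z',k')\in\T$.

\vspace{12pt}
\noindent
\textbf{Assumption 3}. For each $k\in\R^n_+$ and $r\ge 0$, the set of all $(c,z)$ such that $(c,z,k)\in\T$ and $z\ge -r\one$ is bounded.

\vspace{12pt}
Assumption 2 expresses free disposal and free storage. We relax free storage in Subsection 3.4. Assumption 3 says that bounded inputs give bounded outputs.

\subsection{Sustainability and the Maximin Value}
A locally absolutely continuous function $k:\R_+\to\R^n_+$ {\bf sustains} $c\ge 0$ if
\[(c,\dot{k}(t),k(t))\in\T\ \mbox{ a.e.}\]
The {\bf maximin value} $M(\bar{k})$ is the supremum of the levels $c$ that are sustained by some path with $k(0)=\bar{k}$. By free disposal, nothing is lost by taking consumption to be constant.

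If $k(t)$ sustains $c$ and $\lambda\ge 1$, then $k(t)/\lambda+k'$ sustains $c/\lambda$ for every $k'\ge 0$. Hence,
\begin{equation}\label{SCALE}
\bar{k}\le\lambda\bar{k}',\ \lambda\ge 1\ \Longrightarrow\ M(\bar{k})\le\lambda M(\bar{k}').
\end{equation}
Thus, if $M$ is positive somewhere, it is positive at every $\bar{k}\gg 0$. In this case, we call $\T$ {\bf sustainable}. We choose units so that the initial stock is $\one$.

\subsection{The Test Path}
For $k\in\R^n_+$, $r\ge 0$ and $c>0$, define
\begin{align*}
f(k,r)&=\max\{c'\mid (c',-r\one,k)\in\T\},\\
g_j(k,r)&=\max\{y\mid (0,y\unit_j-r\one,k)\in\T\},\\
R_c(k)&=\inf\{r\ge 0\mid f(k,r)\ge c\},
\end{align*}
where $\inf\emptyset=+\infty$. The values $f(k,r)$ and $g_j(k,r)$ are the largest outputs of consumption and of good $j$ when every stock may be drawn down at the rate $r$. We call $R_c$ the {\bf resource requirement}. All of these functions are defined by static convex programs.

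Write $g=(g_1,\dots,g_n)$. A {\bf test path} for $c$ is a solution to
\begin{equation}\label{TEST}
\dot{\kappa}(\tau)=g(\kappa(\tau),R_c(\kappa(\tau))),\quad \kappa(0)=\one.
\end{equation}

\begin{lem}\label{L1}
Suppose that Assumptions 1-3 hold. Then $f$ and $g_j$ are finite, nonnegative, concave, nondecreasing and continuous on $\R^{n+1}_+$, and $g_j(k,r)\ge r$. If $R_c(\one)<\infty$, then $R_c$ is finite, nonincreasing and continuous on $\{k\mid k\ge\one\}$, and $(\ref{TEST})$ has a continuously differentiable solution on $\R_+$. Every solution is nondecreasing and satisfies $\|\dot{\kappa}\|\le L\|\kappa\|$ for a constant $L$.
\end{lem}

We define the {\bf test integral} by
\[I(c)=\int_0^{\infty}R_c(\kappa(\tau))d\tau,\]
and set $I(c)=\infty$ if $R_c(\one)=\infty$. If (\ref{TEST}) has several solutions, any one may be used. Note that the test path is only a computing device. It is not feasible in general, because it lets every sector use all of the capital.

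\section{Results}
Assumptions 1-3 are in force throughout this section.

\subsection{Two Basic Lemmas}
The first lemma attaches prices to each state at which the resource requirement is positive.

\begin{lem}\label{L2}
Let $c>0$, $\kappa\in\R^n_+$ and $r=R_c(\kappa)\in\,]0,\infty[$. Then there exist $p^0,\dots,p^n\in\R^n_+$ of norm at most $1$ such that $p^j_j=r/g_j(\kappa,r)$ for $j\ge 1$, and
\begin{equation}\label{PRICE}
p^0\cdot z\le -r,\qquad p^j\cdot z\le r\quad (j=1,\dots,n)
\end{equation}
whenever $(2c,z,k)\in\T$ and $k\le\kappa$.
\end{lem}

\begin{proof}
The set $S=\{(c',z)\mid (c',z,\kappa)\in\T\}$ is closed and convex, and contains the origin. If $(2c,z,k)\in\T$ and $k\le\kappa$, then $(2c,z)$ and $(0,z)$ belong to $S$.

By the definition of $r$, the point $(c,-r\one)$ lies on the boundary of $S$. Hence, there exists $(\pi,p)\neq 0$ such that
\[\pi c'+p\cdot z\le\pi c-rp\cdot\one\quad\mbox{for all }(c',z)\in S.\]
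Free disposal gives $p\ge 0$. At the origin, we obtain $r\|p\|\le\pi c$, and thus $\pi>0$. Normalize $\pi c=r$. Then $\|p\|\le 1$, and $c'=2c$ gives $p\cdot z\le -r$. Let $p^0$ be this vector.

Next, $g_j(\kappa,r)\unit_j-r\one$ lies on the boundary of $\{z\mid (0,z)\in S\}$. Hence, there exists a nonzero $p\ge 0$ such that $p\cdot z\le p_jg_j(\kappa,r)-r\|p\|$ on this set. At $z=0$, we obtain $p_jg_j(\kappa,r)\ge r\|p\|>0$. Normalize $p_jg_j(\kappa,r)=r$, and let $p^j$ be the resulting vector.
\end{proof}

The second lemma is purely geometric. We apply it only with $b=0$ and $\varepsilon_i=0$, but the general form is needed for the induction in the appendix.

\begin{lem}\label{L3}
For each integer $d\ge 0$, there exists a constant $C_d$ with the following property. Let $q_1,\dots,q_N\in\R^d$, $b,x_0,\dots,x_N\in\R^d_+$ and $\varepsilon_1,\dots,\varepsilon_N,W\ge 0$, and put $\Delta_i=x_i-x_{i-1}$. Suppose that
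\begin{enumerate}[i)]
\item $q_l\cdot\Delta_i\le\varepsilon_i$ whenever $1\le i\le l\le N$;
\item $q_l\ge -b$ for all $l$;
\item $\sum_i\varepsilon_i\le W$, $|q_l|\cdot x_0\le W$ for all $l$, and $b\cdot x_i\le W$ for all $i\ge 0$.
\end{enumerate}
Then $\sum_{i=1}^N|q_i\cdot\Delta_i|\le C_dW$.
\end{lem}

For $b=0$ and $\varepsilon_i=0$, this has a simple meaning. A trader holds a nonnegative portfolio $x_i$ and makes no trade that is profitable at the current price or at any later price. Then the sum of the losses, each valued at the price of its own date, is at most a constant times the largest valuation of the initial portfolio. The constant does not depend on the number of trades.

\subsection{Sufficiency of the Test}
We state the construction in a form that will be used again later.

\begin{prop}\label{P1}
Let $\kappa:\R_+\to\R^n_+$ be continuously differentiable and nondecreasing, and let $r:\R_+\to\R_+$ be continuous and integrable. Suppose that, for some $c,a>0$ and all $\tau$,
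\[f(\kappa(\tau),r(\tau))\ge c,\qquad a\dot{\kappa}(\tau)\le g(\kappa(\tau),r(\tau)).\]
Then, for $0<\varepsilon\le a/(2n)$, the path
\begin{equation}\label{PATH}
k(t)=\kappa(\varepsilon t)+\left(\int_t^{\infty}r(\varepsilon s)ds\right)\one
\end{equation}
sustains $c/2$. In particular, $M(\one)\ge c/(2+4nI(c))$ for every $c>0$.
\end{prop}

\begin{proof}
Evaluate $\kappa$, $r$ and $g$ at $\tau=\varepsilon t$. Give the weight $1/2$ to $(c,-r\one,\kappa)\in\T$, and the weight $1/(2n)$ to each $(0,g_j\unit_j-r\one,\kappa)\in\T$. This yields
\[\left(\frac{c}{2},\ \frac{g}{2n}-r\one,\ \kappa\right)\in\T.\]
Since $\dot{k}(t)=\varepsilon\dot{\kappa}-r\one\le g/(2n)-r\one$ and $k(t)\ge\kappa$, the first claim follows from Assumption 2. If $I(c)<\infty$, use the test path with $r=R_c(\kappa)$, $a=1$ and $\varepsilon=1/(2n)$. Then $k(0)=(1+2nI(c))\one$, and (\ref{SCALE}) gives the second claim.
\end{proof}

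\subsection{Necessity of the Test}
Define $K_n=4nC_{n-1}$.

\begin{prop}\label{P2}
If $0<2c<M(\one)$, then $I(c)\le K_n$.
\end{prop}

\begin{proof}
Let $k(t)$ sustain $2c$, with $k(0)=\one$. For some small $t$, we have $(2c,\dot{k}(t),k(t))\in\T$ and $k(t)\le 2\cdot\one$. Halving this point gives $(c,\dot{k}(t)/2,\one)\in\T$, and so $R_c(\one)<\infty$.

Let $\kappa$ be a test path, and put $r(\tau)=R_c(\kappa(\tau))$. Because $r$ is continuous and nonincreasing, it is enough to prove that $\int_0^Tr\,d\tau\le K_n$ for each $T>0$ with $r(T)>0$. Fix such a $T$. On $[0,T]$, we have $\dot{\kappa}_j\ge r>0$, and thus the unit costs $\pi_j(\tau)=r(\tau)/\dot{\kappa}_j(\tau)$ are positive and continuous. Choose $0=\tau_0<\dots<\tau_N=T$ so that $\pi_j\le 2\pi_j(\tau_i)$ on $[\tau_{i-1},\tau_i]$ for all $i$ and $j$. Since $r=\pi_j\dot{\kappa}_j$,
\begin{equation}\label{COST}
\int_{\tau_{i-1}}^{\tau_i}r\,d\tau\le 2\pi_j(\tau_i)\,[\kappa_j(\tau_i)-\kappa_j(\tau_{i-1})]\quad\mbox{for all }i,j.
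\end{equation}
Let $p^{0,i},\dots,p^{n,i}$ be the prices of Lemma \ref{L2} at the state $\kappa(\tau_i)$. Note that $p^{j,i}_j=\pi_j(\tau_i)$. The rest of the proof has two steps.

\vspace{6pt}
\noindent
{\bf Step 1}. {\it The feasible path catches up with each $\kappa(\tau_i)$ in some coordinate.}

Put $t_0=0$ and, for $i\ge 1$,
\[t_i=\inf\{t\ge 0\mid k_j(t)\ge\kappa_j(\tau_i)\mbox{ for some }j\}.\]
If $t_i=\infty$, then $k(t)\le\kappa(\tau_i)$ for all $t$, and (\ref{PRICE}) gives $p^{0,i}\cdot\dot{k}\le -r(\tau_i)<0$ almost everywhere. This contradicts $p^{0,i}\cdot k\ge 0$. Hence, $t_i$ is finite.

We have $t_0\le t_1\le\dots\le t_N$, and $k(t)\le\kappa(\tau_i)$ on $[0,t_i]$. For each $i\ge 1$, choose an index $j(i)$ such that $k_{j(i)}(t_i)=\kappa_{j(i)}(\tau_i)$. Adding the two inequalities in (\ref{PRICE}), we also obtain
\begin{equation}\label{MONO}
(p^{0,i}+p^{j,i})\cdot\dot{k}(t)\le 0\quad\mbox{for all }j\ge 1\mbox{ and a.e. }t\in[0,t_i].
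\end{equation}

\vspace{6pt}
\noindent
{\bf Step 2}. {\it For each $j$, the integrals in $(\ref{COST})$ with $j(i)=j$ add up to at most $4C_{n-1}$.}

Let $i_1<\dots<i_H$ be the indices with $j(i)=j$, and put $i_0=0$. Define
\[x_h=k(t_{i_h})\quad (0\le h\le H),\qquad q_h=p^{0,i_h}+p^{j,i_h}\quad (1\le h\le H).\]
Then $x_{h,j}=\kappa_j(\tau_{i_h})$ for all $h\ge 0$, and so $x_{h,j}$ increases with $h$. By (\ref{MONO}), $q_l\cdot(x_h-x_{h-1})\le 0$ whenever $h\le l$. Let a prime denote the deletion of the $j$-th coordinate. It follows that
\begin{equation}\label{PAY}
q_l'\cdot(x_h'-x_{h-1}')\le -q_{l,j}(x_{h,j}-x_{h-1,j})\le 0\quad (1\le h\le l\le H).
\end{equation}
Moreover, $q_l'\ge 0$ and $q_l'\cdot x_0'\le\|q_l\|\le 2$. Thus, Lemma \ref{L3} applies to $(q_h')$ and $(x_h')$ with $d=n-1$, $b=0$, $\varepsilon_h=0$ and $W=2$. Together with (\ref{PAY}) for $l=h$, it gives
\[\sum_{h=1}^Hq_{h,j}(x_{h,j}-x_{h-1,j})\le 2C_{n-1}.\]
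Now $q_{h,j}\ge\pi_j(\tau_{i_h})$, and $x_{h,j}-x_{h-1,j}\ge\kappa_j(\tau_{i_h})-\kappa_j(\tau_{i_h-1})$. Hence, Step 2 follows from (\ref{COST}).

\vspace{6pt}
Summing over $j$, we obtain $\int_0^Tr\,d\tau\le 4nC_{n-1}=K_n$.
\end{proof}

Propositions \ref{P1} and \ref{P2} together give our main result.

\begin{thm}\label{T1}
Under Assumptions 1-3, the following statements are equivalent.
\begin{enumerate}[1)]
\item The technology $\T$ is sustainable.
\item $I(c)<\infty$ for some $c>0$.
\item $I(c)\le K_n$ for all sufficiently small $c>0$.
\end{enumerate}
Moreover,
\[\frac{1}{4n}\,\sup_{c>0}\frac{c}{1+I(c)}\ \le\ M(\one)\ \le\ 2(1+K_n)\,\sup_{c>0}\frac{c}{1+I(c)}.\]
\end{thm}

\begin{proof}
Proposition \ref{P1} shows that 2) implies 1), and gives the lower bound. Proposition \ref{P2} shows that 1) implies 3), and it gives the upper bound on letting $c\uparrow M(\one)/2$. Clearly, 3) implies 2).
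\end{proof}

\subsection{Depreciating Capital}
We now add $n'\ge 1$ depreciating stocks $h$ to the $n$ stocks $k$. Let $\G$ be a technology for all $n+n'$ stocks that satisfies Assumptions 1-3. We write its elements as $(c,z,y,k,h)$, where $y$ is gross investment in $h$. For a vector of depreciation rates $\delta\gg 0$, write $\delta h=(\delta_jh_j)_j$. The {\bf $\delta$-economy} is sustainable if there exist $c>0$ and a nonnegative, locally absolutely continuous path such that
\[(c,\dot{k},\dot{h}+\delta h,k,h)\in\G\ \mbox{ a.e.}\]
As in (\ref{SCALE}), such a path then exists from every strictly positive initial stock.

\vspace{12pt}
\noindent
\textbf{Assumption 4}. For every $\delta\gg 0$, (a) the set $\{h\mid (0,-\one,\delta h,\one,h)\in\G\}$ is bounded, and (b) there exists $(0,z,y,k,h)\in\G$ with $y\gg\delta h$.

\vspace{12pt}
Part (a) says that bounded amounts of the other inputs can maintain only bounded amounts of $h$. Part (b) says that a positive net output of the depreciating goods is possible. We eliminate $h$ by keeping it in a steady state:
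\[\T_{\delta}=\{(c,z,k)\mid (c,z,\delta h,k,h)\in\G\mbox{ for some }h\}.\]
Dividing by $1+r+\|k\|$ and using (a), we find a constant $B$ such that
\begin{equation}\label{HB}
(c,z,\delta h,k,h)\in\G,\ z\ge -r\one,\ r\ge 0\ \Longrightarrow\ \|h\|\le B(1+r+\|k\|).
\end{equation}
Consequently, $\T_{\delta}$ is closed and satisfies Assumption 3. It inherits the rest of Assumptions 1 and 2 from $\G$, and so Theorem \ref{T1} applies to it.

\begin{prop}\label{P3}
Suppose that Assumption 4 holds and $0\ll\delta\ll\delta'$.
\begin{enumerate}[i)]
\item If $\T_{\delta'}$ is sustainable, then so is the $\delta$-economy.
\item If the $\delta'$-economy is sustainable, then so is $\T_{\delta}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\lambda=\min_j(\delta_j'-\delta_j)$.

For i), Theorem \ref{T1} provides a test path $\kappa$ of $\T_{\delta'}$ with $I(c)<\infty$. Take $L$ from Lemma \ref{L1}, choose $0<\varepsilon\le 1/(2n)$ with $\varepsilon L<\lambda$, and define $k(t)$ by (\ref{PATH}). This path sustains $c/2$ in $\T_{\delta'}$, and both $k$ and $\dot{k}$ are continuous and $O(e^{\varepsilon Lt})$. Choose a measurable function $h(t)$ such that\footnote{The correspondence that assigns to $t$ the set of such $h$ has nonempty values and a closed graph. Hence, it has a measurable selection; see Chapter 14 of \cite{RW}.}
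\[(c/2,\dot{k},\delta'h,k,h)\in\G.\]
By (\ref{HB}), $h$ is also $O(e^{\varepsilon Lt})$. We may therefore take the forward averages $\hat{u}(t)=\int_0^{\infty}\lambda e^{-\lambda s}u(t+s)ds$ of all these functions. Because $\G$ is closed and convex, $(c/2,d\hat{k}/dt,\delta'\hat{h},\hat{k},\hat{h})\in\G$. The function $\hat{h}$ is locally absolutely continuous, and $d\hat{h}/dt=\lambda(\hat{h}-h)\le\lambda\hat{h}$. Hence, $d\hat{h}/dt+\delta\hat{h}\le\delta'\hat{h}$, and $(\hat{k},\hat{h})$ sustains $c/2$ in the $\delta$-economy.

For ii), let $(k,h)$ sustain $c>0$ in the $\delta'$-economy, and choose $(0,z^*,y^*,k^*,h^*)\in\G$ with $y^*\gg\delta h^*$. After scaling down the path and $c$, we may assume that $\lambda h(0)\le y^*-\delta h^*$. This time we use the backward averages $\tilde{u}(t)=\int_0^t\lambda e^{-\lambda(t-s)}u(s)ds$, whose total weight is $1-e^{-\lambda t}$. By integration by parts, the average of $\dot{u}$ is
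\[\lambda u(t)-\lambda\tilde{u}(t)-\lambda e^{-\lambda t}u(0)=\frac{d\tilde{u}}{dt}(t)-\lambda e^{-\lambda t}u(0).\]
Average the path, and give the remaining weight $e^{-\lambda t}$ to $(0,z^*,y^*,k^*,h^*)$. The result is a point of $\G$ whose depreciating stock is $\tilde{h}+e^{-\lambda t}h^*$. Its gross investment in this stock is at least
\[\delta'\tilde{h}-\lambda\tilde{h}+e^{-\lambda t}(y^*-\lambda h(0))\ge\delta(\tilde{h}+e^{-\lambda t}h^*).\]
Therefore,
\[\left((1-e^{-\lambda t})c,\ \frac{d\tilde{k}}{dt}+e^{-\lambda t}(z^*-\lambda k(0)),\ \tilde{k}+e^{-\lambda t}k^*\right)\in\T_{\delta}.\]
Choose $B'$ such that $B'\one\ge k^*$ and $\lambda B'\one\ge\lambda k(0)-z^*$. By Assumption 2, the path $\tilde{k}(t)+B'e^{-\lambda t}\one$ sustains $(1-e^{-\lambda})c$ in $\T_{\delta}$ from the date $t=1$ onward.
\end{proof}

\begin{thm}\label{T2}
Suppose that $\G$ satisfies Assumptions 1-4, and fix $\delta\gg 0$. Let $\theta^*\in[0,\infty]$ be the supremum of all $\theta>0$ such that $\T_{\theta\delta}$ is sustainable, with $\sup\emptyset=0$. Then the $\theta\delta$-economy is sustainable if $0<\theta<\theta^*$, and is not sustainable if $\theta>\theta^*$. Hence, for every $\theta\neq\theta^*$, it is sustainable if and only if the test integral of $\T_{\theta\delta}$ is finite for some $c>0$.
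\end{thm}

\begin{proof}
The set $\T_{\theta\delta}$ shrinks as $\theta$ increases. Thus, it is sustainable for $\theta<\theta^*$ and is not for $\theta>\theta^*$. Apply Proposition \ref{P3} to $\theta\delta$ and $\theta'\delta$, where $\theta'$ lies strictly between $\theta$ and $\theta^*$. The last claim follows from Theorem \ref{T1}.
\end{proof}

The exceptional value cannot be removed. Let $n=2$ and $n'=1$, and let $\G$ be defined by the existence of $u_1,u_2\ge 0$ such that
\[z_1\le 1,\quad z_2\le -u_1-u_2,\quad y\le\min\{h,k_1\}+u_1,\quad c\le h^{2/3}u_2^{1/3}.\]
Assumptions 1-4 hold. For $\delta=1$, the choice $h=k_1=1+t$, $u_1=0$ and $u_2=(1+t)^{-2}$ shows that $\T_{\delta}$ is sustainable. In the $\delta$-economy, however, $\dot{h}\le u_1$. Hence, $h$ is bounded, and positive consumption would need a flow $u_2$ bounded away from zero.

\subsection{Technologies of Power Type}
Put $g_0=f$, and write $e^x=(e^{x_j})_j$. We say that $\T$ is of {\bf power type} if there exist a constant $C$ and functions $\Phi_0,\dots,\Phi_n$ such that
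\begin{equation}\label{POWER}
|\log g_j(e^x,e^{-s})-\Phi_j(x,s)|\le C\quad\mbox{for all }(x,s)\in\R^{n+1}_+,
\end{equation}
where each $\Phi_j$ is linear on each of finitely many closed polyhedral cones that cover $\R^{n+1}_+$.

\begin{thm}\label{T3}
A technology of power type that satisfies Assumptions 1-3 is sustainable if and only if there exist $x\in\R^n_+$ and $s>1$ such that
\begin{equation}\label{LIN}
\Phi_0(x,s)\ge 0,\qquad x_j\le 1+\Phi_j(x,1)\quad (j=1,\dots,n).
\end{equation}
\end{thm}

\begin{proof}
Suppose that (\ref{LIN}) holds. Fix $\theta\in\,]1/s,1[$. Choose $\eta>0$ so small that $1+\eta\le\theta s$, and that $x_j'=\max\{x_j-\eta,0\}$ satisfies $x_j'\ge\theta x_j$ for all $j$. With $T=1+\tau$, put $\kappa_j(\tau)=T^{x_j'}$ and $r(\tau)=T^{-1-\eta}$. Then
\[f(\kappa,r)\ge f(T^{\theta x},T^{-\theta s})\ge e^{-C}.\]
Because $\kappa\ge T^{-\eta}T^x$, and $g_j$ is concave and nonnegative,
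\[g_j(\kappa,r)\ge T^{-\eta}g_j(T^x,T^{-1})\ge e^{-C}T^{x_j-\eta-1}.\]
On the other hand, $\dot{\kappa}_j=x_j'T^{x_j-\eta-1}$ for every $j$. Thus, Proposition \ref{P1} applies with a small $a>0$.

Conversely, suppose that $\T$ is sustainable. By Theorem \ref{T1}, there exists a test path $\kappa$ with $I=I(c)<\infty$. Put $r=R_c(\kappa)$, and let $T\ge 1$. Monotonicity and Jensen's inequality give
\[\kappa_j(T)\le 1+Tg_j(\kappa(T),I/T)\le(2+I)\,Tg_j(\kappa(T),1/T),\]
where the last step uses concavity and $Tg_j(\kappa(T),1/T)\ge 1$. Since $r$ is nonincreasing and integrable, $Tr(T)\to 0$. Define
\[\xi_j=\log\kappa_j(T),\quad \sigma=\log T,\quad \omega=\min\{\sigma,-\log(Tr(T))\}.\]
Both $\sigma$ and $\omega$ tend to infinity with $T$, and $f(\kappa(T),e^{-\sigma-\omega})\ge c$. By (\ref{POWER}), there exists $C'$ such that, for all large $T$, the vector $(\xi,\sigma,\omega)\ge 0$ satisfies
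\begin{equation}\label{POLY}
\Phi_0(\xi,\sigma+\omega)\ge -C',\qquad \xi_j\le\sigma+\Phi_j(\xi,\sigma)+C'\quad (j=1,\dots,n).
\end{equation}
Along some sequence $T\to\infty$, these vectors stay in one polyhedral cone $Q\subset\R^{n+2}_+$ on which all functions in (\ref{POLY}) are linear. The solutions to (\ref{POLY}) in $Q$ form a polyhedron on which $\sigma$ and $\omega$ are unbounded. Its recession cone therefore contains a vector with $\sigma>0$ and a vector with $\omega>0$. Their sum has both properties, and satisfies (\ref{POLY}) with $C'=0$. Dividing it by $\sigma$, we obtain (\ref{LIN}) with $s=1+\omega/\sigma$.
\end{proof}

\section{Examples}
\subsection{One Capital Good}
Suppose that $f$ and $g_1$ depend on $k$ only through $k_1$, as when all other stocks are resource deposits. While $R_c(\kappa)>0$, we have $\dot{\kappa}_1\ge R_c(\kappa)>0$, and $\kappa_1$ can serve as the variable of integration. If $R_c(\one)<\infty$, this gives
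\[I(c)=\int_1^{\infty}\frac{R_c(x)}{g_1(x,R_c(x))}\,dx,\]
where the integrand is zero when $R_c(x)=0$. This formula allows consumption and capital to be made by different techniques.

In the DHSS model, $n=2$, and $\T$ is given by $z_2\le 0$ and $c+z_1\le F(k_1,-z_2)$. Let $F$ be nonnegative, continuous, concave and nondecreasing. Then $f=g_1=r+F(k_1,r)$, and so
\[I(c)=\frac{1}{c}\int_1^{\infty}R_c(x)dx.\]
The graph of $R_c$ lies below the isoquant $F=c$. Once $R_c\le c/2$, it lies above the isoquant $F=c/2$. Thus, the model is sustainable if and only if the tail of some positive isoquant of $F$ has finite area under it. This recovers an integral criterion of the kind known from \cite{CM,MABW}.

\subsection{Production Networks}
Consider $N$ capital goods, $m\ge 1$ exhaustible resources and one unit of labour. Sector $0$ makes the consumption good, and sector $j\ge 1$ makes capital good $j$. Sector $j$ has a concave, constant-returns production function $F_j(k,u,\ell)$ of capital, resource flows and labour. Inputs are divided among the sectors, and goods may be discarded. In this subsection, $k$ and $x$ list only the capital goods.

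Without depreciation, $f=F_0(k,r\one,1)$ and $g_j=r+F_j(k,r\one,1)$ for a capital good. For a resource, $g_j=r$, and (\ref{LIN}) holds in that coordinate with the exponent $0$.

Suppose first that every $F_j$ is a nested CES function. Up to constant factors, a CES aggregate is the maximum of its inputs if the elasticity of substitution exceeds one, and their minimum if it is below one. At elasticity one, it is a weighted geometric mean. Define $\Phi_j(x,s)$ by replacing the aggregates in $F_j$ with maxima, minima and weighted arithmetic means, and the inputs $k_l$, $u_i$, $\ell$ with $x_l$, $-s$, $0$. Since $\Phi_j\ge -s$, the extra term $r$ in $g_j$ does not affect (\ref{POWER}). Thus, Theorem \ref{T3} decides sustainability for every such network, including the borderline cases.

For Cobb--Douglas networks, we can also allow depreciation. Let
\[F_j(k,u,\ell)=B_j\,\ell^{\gamma_j}\prod_{l=1}^Nk_l^{a_{jl}}\prod_{i=1}^mu_i^{b_{ji}}\quad (j=0,\dots,N),\]
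where $B_j>0$, and the exponents are nonnegative and add up to one. Assume that every resource share $\beta_j=\sum_ib_{ji}$ is positive. The capital goods in a set $D$ do not depreciate. Those in its complement $P$ depreciate at arbitrary positive rates.

Put $A=(a_{jl})_{1\le j,l\le N}$ and $a_0=(a_{0l})_l$. The largest row sum $\bar{a}$ of $A$ is less than one, and so $(\mathrm{Id}-A)^{-1}$ exists and is nonnegative. Define
\[w=(\mathrm{Id}-A^{\top})^{-1}a_0.\]
The number $w_j$ is the Domar weight \cite{DO} that sector $j$ would have if all capital goods were intermediate inputs.

\begin{prop}\label{P4}
The Cobb--Douglas network is sustainable if and only if
\begin{equation}\label{SOLOW}
\sum_{j\in D}w_j>\beta_0+\sum_{j=1}^Nw_j\beta_j.
\end{equation}
\end{prop}

\begin{proof}
If $P$ is empty, omit all terms that involve it. Put $\beta=(\beta_1,\dots,\beta_N)$. For $x\in\R^D_+$ and $s\ge 0$, define
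\[\zeta=\zeta(x,s)=(\mathrm{Id}-A_{PP})^{-1}(A_{PD}x-s\beta_P).\]
Fix the non-depreciating capital at $e^x$, and limit each resource flow to $e^{-s}$. Suppose that a stock $h\in\R^P_+$ can be maintained, and put $\lambda=\max\{1,\max_jh_je^{-\zeta_j}\}$. Then $\delta_jh_j\le B_j\lambda^{\bar{a}}e^{\zeta_j}$ for all $j\in P$. Hence, $\lambda$ is bounded by a constant independent of $(x,s)$.

Conversely, take $h=\varepsilon e^{\zeta}$ with $0<\varepsilon\le 1$, and divide all inputs equally among the $N+1$ sectors. Sector $j\in P$ then produces at least $B_j\varepsilon^{\bar{a}}e^{\zeta_j}/(N+1)$. This exceeds $\delta_jh_j$ when $\varepsilon$ is small, again independently of $(x,s)$.

These two facts verify Assumption 4. They also show that $\T_{\delta}$ is of power type, with
\[\Phi_j(x,s)=\sum_{l\in D}a_{jl}x_l+\sum_{l\in P}a_{jl}\zeta_l(x,s)-s\beta_j\quad (j\in D\cup\{0\}).\]
Here the extra term $r$ in $g_j$ is again harmless. Indeed, $\beta_P\le(\mathrm{Id}-A_{PP})\one$ gives $\zeta\ge -s\one$, and so $\Phi_j\ge -s$. The functions $\Phi_j$ do not depend on $\delta$. By Theorem \ref{T3}, the threshold $\theta^*$ of Theorem \ref{T2} is $0$ or $\infty$, and the network is sustainable exactly when (\ref{LIN}) is solvable.

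Because $\Phi_0$ is continuous and strictly decreasing in $s$, the first condition in (\ref{LIN}) holds for some $s>1$ if and only if $\Phi_0(x,1)>0$. Put $y=(x,\zeta(x,1))$, so that $\Phi_0(x,1)=a_0\cdot y-\beta_0$. Let $\one_D$ be the indicator vector of $D$. The other conditions in (\ref{LIN}) say that $y\le\one_D+Ay-\beta$, and they imply
\[y\le Y:=(\mathrm{Id}-A)^{-1}(\one_D-\beta).\]
This bound is attained at $x=Y_D$. That vector is nonnegative, because $Y+\one=(\mathrm{Id}-A)^{-1}(\one_D+\gamma)\ge\one_D$, where $\gamma=(\gamma_1,\dots,\gamma_N)$. Thus, (\ref{LIN}) is solvable if and only if $a_0\cdot Y>\beta_0$, which is (\ref{SOLOW}).
\end{proof}

The right-hand side of (\ref{SOLOW}) is the direct and indirect resource share of consumption. Neither the productivities $B_j$ nor the sizes of the depreciation rates appear. Suppose that $N=1$, capital does not depreciate, and both sectors have the capital share $\alpha$ and the resource share $\beta$. Then $w_1=\alpha/(1-\alpha)$, and (\ref{SOLOW}) becomes Solow's condition $\alpha>\beta$.

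\section{Discussion}
The results closest to ours are those of Cass and Mitra \cite{CM} and Mitra et al. \cite{MABW}. The idea of measuring the resource used per unit of accumulation, which appears in (\ref{COST}), is that of \cite{MABW}. Theorem \ref{T1} does not contain either result verbatim. The former is set in discrete time under its own maintained assumptions, and the latter also proves the existence of a maximin path. To our knowledge, what is new is a criterion that assumes no relationship among the costs of producing the different goods, and in which the composition of capital is determined by the test itself.\footnote{We have not compared the maintained assumptions of \cite{CM} with ours line by line.}

The composition cannot be fixed in advance. Consider the network without depreciation in which
\[F_0=k_1^{1/4}k_2^{1/4}u^{1/3}\ell^{1/6},\quad F_1=u^{1/2}\ell^{1/2},\quad F_2=k_2^{1/2}u^{1/4}\ell^{1/4}.\]
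Here $w=(1/4,1/2)$, and (\ref{SOLOW}) reads $3/4>7/12$. Thus, the network is sustainable. However, the Cauchy--Schwarz inequality shows that $k_1(t)=O(t^{1/2})$ on every feasible path. If $k_2/k_1$ is bounded, constant consumption needs a resource flow of order at least $t^{-3/4}$, which is not integrable. Hence, no path with capital in bounded proportions sustains positive consumption.

Depreciation has been studied in the aggregate model by, among others, Cheviakov and Hartwick \cite{CH}. Proposition \ref{P4} shows how the picture changes when machines wear out but some other stock, such as knowledge, does not. The depreciating goods still matter, because they carry resource costs and the services of other capital through the network. But only the non-depreciating goods count on the left-hand side of (\ref{SOLOW}).

Lemma \ref{L3} resembles the finite length of steepest descent curves proved by Manselli and Pucci \cite{MP}. Its proof, which divides time into phases and removes one dimension in each phase, follows a pattern familiar from nested convex body chasing; see Argue et al. \cite{AR}. We do not use those results. They bound a movement in a fixed norm, whereas our portfolios may be unbounded and are measured by prices that shrink at different rates in different coordinates.

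\section{Concluding Remarks}
We have reduced the sustainability problem for convex economies with free storage to the convergence of one integral along an explicit path. We have also extended the test to depreciating capital, and evaluated it for nested CES and Cobb--Douglas networks.

Three questions remain. First, Theorem \ref{T1} gives the maximin value only up to a constant factor. Our proof yields $K_n\le n^{O(n)}$, and we do not know the best growth rate in $n$. Second, Theorem \ref{T2} does not decide the case $\theta=\theta^*$, where the steady-state reduction can give the wrong answer. Third, we have assumed convexity and a constant population. It would be useful to have a similar test under increasing returns or population growth.

\appendix
\section{Proofs of Lemmas}

\begin{proof}[{\bf Proof of Lemma \ref{L1}}]
Both $(0,-r\one,k)$ and $(0,r\unit_j-r\one,k)$ belong to $\T$. By closedness and Assumption 3, the maxima that define $f$ and $g_j$ are attained, with $f\ge 0$ and $g_j\ge r$. Assumptions 1 and 2 show that these functions are concave, upper semi-continuous and nondecreasing. Likewise, $R_c$ is convex, lower semi-continuous and nonincreasing. A finite, convex and lower semi-continuous function on a polyhedron is continuous (Theorems 10.2 and 20.5 of \cite{RO}). This proves the continuity claims.

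For $k\ge\one$, monotonicity and concavity give
\[0\le g_j(k,R_c(k))\le g_j(\|k\|\one,\|k\|R_c(\one))\le\|k\|\,g_j(\one,R_c(\one)).\]
Extend the right-hand side of (\ref{TEST}) to $\R^n$ by evaluating it at the coordinatewise maximum of $k$ and $\one$. The extension is continuous and nonnegative, and grows at most linearly. The remaining claims follow from Peano's theorem and Gronwall's inequality.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{L3}}]
We use induction on $d$, starting from $C_0=0$. Let $d\ge 1$ and $L=2d$. After dropping final terms with $q_l=0$, we may assume that $q_N\neq 0$. Since $|q_l|\le q_l+2b$, conditions i)--iii) give
\begin{equation}\label{WEALTH}
|q_l|\cdot x_i\le q_l\cdot x_i+2b\cdot x_i\le 4W\quad (0\le i\le l).
\end{equation}

Define $m_i\in\R^d_+$ by $m_{i,j}=\max_{l\ge i}|q_{l,j}|$, and put $m_{N+1}=0$. Let $s_1=1$. As long as $s_a\le N$, let $s_{a+1}$ be the least $i>s_a$ such that $m_i\le m_{s_a}/L$. This divides $\{1,\dots,N\}$ into phases $J_a=\{s_a,\dots,s_{a+1}-1\}$. Put $\mu_a=m_{s_a}$, so that $\mu_{a+1}\le\mu_a/L$.

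Let $b_a$ be the coordinatewise minimum of $b$ and $\mu_a$. Then $q_l\ge -b_a$ for all $l\ge s_a$. Define
\[E_a=\sum_{i\in J_a}\varepsilon_i,\qquad U_a=\mu_a\cdot x_{s_a-1},\qquad V_a=\max_{s_a-1\le i<s_{a+1}}b_a\cdot x_i,\]
and $W_a=E_a+U_a+V_a$.

\vspace{6pt}
\noindent
{\bf Step 1}. $\sum_{i\in J_a}|q_i\cdot\Delta_i|\le[(1+2L)C_{d-1}+2L]W_a$.

The inequality $m_i\le\mu_a/L$ fails at the last index of $J_a$. Hence, there exist a coordinate $j$ and a vector $v=q_{l^*}$, with $l^*\ge s_{a+1}-1$, such that $|v_j|>\mu_{a,j}/L$. We have $v\cdot\Delta_i\le\varepsilon_i$ throughout $J_a$. For $s_a-1\le i<s_{a+1}$, it follows that
\[-V_a\le v\cdot x_i\le U_a+E_a,\qquad |v|\cdot x_i\le v\cdot x_i+2b_a\cdot x_i\le 2W_a.\]
Since $|v\cdot\Delta_i|\le 2\varepsilon_i-v\cdot\Delta_i$, we also have
\begin{equation}\label{VAR}
\sum_{i\in J_a}|v\cdot\Delta_i|\le 2E_a+U_a+V_a\le 2W_a.
\end{equation}
For $i\in J_a$, put
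\[q_i'=q_i-\frac{q_{i,j}}{v_j}v,\qquad \varepsilon_i'=\varepsilon_i+L|v\cdot\Delta_i|,\qquad b'=b_a+L|v|.\]
Because $|q_{i,j}/v_j|\le L$, we have $q_l'\cdot\Delta_i\le\varepsilon_i'$ for $i\le l$ in $J_a$, and $q_l'\ge -b'$. Each of $\sum_{i\in J_a}\varepsilon_i'$, $|q_l'|\cdot x_{s_a-1}$ and $b'\cdot x_i$ (for $s_a-1\le i<s_{a+1}$) is at most $(1+2L)W_a$. The $j$-th coordinate of every $q_i'$ is zero. We may therefore delete this coordinate and apply the induction hypothesis, with the initial point $x_{s_a-1}$. It gives
\[\sum_{i\in J_a}|q_i'\cdot\Delta_i|\le(1+2L)C_{d-1}W_a.\]
Step 1 now follows from $|q_i\cdot\Delta_i|\le|q_i'\cdot\Delta_i|+L|v\cdot\Delta_i|$ and (\ref{VAR}).

\vspace{6pt}
\noindent
{\bf Step 2}. $\sum_aV_a\le 11dW$.

Fix $j$ with $b_j>0$, and let $V_{a,j}$ be the maximum of $b_{a,j}x_{i,j}$ over $s_a-1\le i<s_{a+1}$. By iii), $x_{i,j}\le W/b_j$. There are three kinds of phases.

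If $\mu_{a,j}\le b_j$, then $V_{a,j}\le W\mu_{a,j}/b_j$. Because $\mu_{a,j}$ falls at least by half from one phase to the next, these terms add up to at most $2W$.

If $\mu_{a+1,j}>b_j$, then (\ref{WEALTH}) gives $\mu_{a+1,j}x_{i,j}\le 4W$ for all $i<s_{a+1}$. Hence, $V_{a,j}\le 4Wb_j/\mu_{a+1,j}$, and these terms add up to at most $8W$.

At most one phase satisfies $\mu_{a+1,j}\le b_j<\mu_{a,j}$, and for it $V_{a,j}\le W$. Thus, $\sum_aV_{a,j}\le 11W$, and Step 2 follows by summing over $j$.

\vspace{6pt}
\noindent
{\bf Step 3}. $\sum_aU_a\le 48d^2W$.

By iii), $U_1\le dW$. Suppose that $J_a$ is not the last phase. For $i=s_{a+1}-1$ and $l\ge s_{a+1}$,
\[|q_l|\cdot x_i\le q_l\cdot x_i+2V_a\le q_l\cdot x_{s_a-1}+E_a+2V_a\le U_a/L+E_a+2V_a.\]
Each of the $d$ terms of $U_{a+1}=\mu_{a+1}\cdot x_i$ is at most $|q_l|\cdot x_i$ for some such $l$. Hence,
\[U_{a+1}\le U_a/2+dE_a+2dV_a.\]
Summing over $a$ and using Step 2, we obtain $\sum_aU_a\le 2(2dW+22d^2W)\le 48d^2W$.

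\vspace{6pt}
By Steps 2 and 3, $\sum_aW_a\le 60d^2W$. By Step 1, the lemma holds with
\[C_d=60d^2[(1+4d)C_{d-1}+4d].\qedhere\]
\end{proof}

\end{document}
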